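\documentclass{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathrsfs, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\scrA}{\mathscr{A}}

\title[Inhomogeneous Khintchine theorem in the plane]{The inhomogeneous Khintchine theorem in the plane without approximating the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that the inhomogeneous Khintchine theorem in dimension two needs no monotonicity when $\psi(q)=O(q^{-\delta})$ for some $\delta>0$. We give a simpler, self-contained proof, in which shift-reduced fractions are replaced by a condition that does not involve the shift. One further counting argument removes the decay hypothesis and recovers the theorem of Allen, Hauke-Treuer and Ram\'irez.
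\end{abstract}

\maketitle

\section{Introduction}

Khintchine's theorem \cite{Khi24, Khi26} determines from a single series whether almost every point can be approximated by rationals at a given monotonic rate. Its inhomogeneous form is due to Sz\"usz \cite{Szu58} and Schmidt \cite{Sch64}. Write $\|\cdot\|$ for the distance to $\Z^m$ in the maximum norm, and for $\psi:\N\to\R_{\geq0}$ and $\y\in\R^m$ put
$$\scrA_{1,m}(\psi,\y):=\{\x\in[0,1)^m:\|q\x-\y\|<\psi(q)\text{ for infinitely many }q\in\N\}.$$

\begin{theorem*}[Inhomogeneous Khintchine]
The Lebesgue measure $|\scrA_{1,m}(\psi,\y)|$ is $0$ if $\sum_q\psi(q)^m$ converges. It is $1$ if this series diverges and $\psi$ is monotonic.
\end{theorem*}

For $m=1$ the theorem fails without monotonicity \cite{DS41, Ram17}, while for $m\geq3$ the assumption is unnecessary (see \cite{Yu21}). For $m=2$ it was removed by Gallagher \cite{Gal65} when $\y=\mathbf0$ and by Kim \cite{Kim25} when $\y$ is rational. Allen and Ram\'irez \cite{AR23} conjectured that this is possible for every $\y$. Our purpose is to give a simple proof of the following result on their conjecture.

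\begin{theorem}[Kim \cite{Kim26}]\label{thm:main}
Let $\y\in\R^2$ and $\delta>0$. If $\psi:\N\to\R_{\geq0}$ satisfies $\psi(q)=O(q^{-\delta})$ and $\sum_{q=1}^\infty\psi(q)^2=\infty$, then $|\scrA_{1,2}(\psi,\y)|=1$.
\end{theorem}

The whole conjecture was settled soon afterwards by a much longer argument. Our lemmas yield this result as well, with half a page of additional work.

\begin{theorem}[Allen, Hauke-Treuer and Ram\'irez \cite{AHR26}]\label{thm:full}
Theorem \ref{thm:main} remains true without the hypothesis $\psi(q)=O(q^{-\delta})$.
\end{theorem}

The proofs in \cite{Kim26, AHR26} use shift-reduced fractions, which go back to \cite{Sch64}, and so does the work of Tan and Zhou \cite{TZ26} on the multiplicative analogue. One approximates $\y$ by a rational vector $\mathbf a/b$, at a carefully chosen speed, and keeps the numerators $\p$ for which $b\p+\mathbf a$ is coprime to $q$. One must then count these numerators, show that they are well distributed, and carry the error $\y-\mathbf a/b$ through the overlap estimates.

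We eliminate $\y$ instead of approximating it. If $q\x$ and $r\x$ are both near $\y$, then $(q-r)\x$ is near $\mathbf0$. So at the denominator $q$ we discard every $\x$ for which $(q-r)\x$ is too near $\mathbf0$ for some $r<q$. The required disjointness (Lemma \ref{lem:key}) is then the triangle inequality, and a single union bound (Lemma \ref{lem:size}) shows that a third of the mass survives in every square. Neither Dirichlet's theorem nor inclusion--exclusion is needed. Beyond textbook measure theory and linear algebra, we quote only the divisor bound $\tau(n)\ll_\epsilon n^\epsilon$, valid for every $\epsilon>0$ \cite[Theorem 315]{HW08}.

To our knowledge, this deletion rule and Lemma \ref{lem:size} are new. The plan of making the sets disjoint when $\gcd(q,r)$ is large and treating the other pairs by the divisor bound is Kim's \cite{Kim26}. Subtracting two inhomogeneous inequalities is a classical device, which also underlies the transference principle of \cite{BV10}. Lemmas \ref{lem:full} and \ref{lem:overlap} are standard, and we include their short proofs.

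\vspace{0.3cm}
\noindent\textbf{Notation.} We identify $[0,1)^2$ with $\T^2=\R^2/\Z^2$ and let $G_q=q^{-1}\Z^2/\Z^2$, a subgroup of order $q^2$. A \emph{square} is a subset of $[0,1)^2$ of the form $[a,a+\ell)\times[b,b+\ell)$ with $\ell>0$. The number of divisors of $n$ is $\tau(n)$. Constants implied by $\ll$ and $O(\cdot)$ are absolute, except that in the proof of Theorem \ref{thm:main} they may depend on $\delta$ and on the constant in the decay hypothesis.

\section{Proof of Theorem \ref{thm:main}}

Replacing $\psi$ by $\min\{\psi,\frac12\}$ preserves the hypotheses, so we assume $\psi\leq\frac12$ from now on. Put
$$A_q:=\{\x\in\T^2:\|q\x-\y\|<\psi(q)\},\qquad S_Q:=\sum_{q=1}^Q\psi(q)^2.$$
Then $\scrA_{1,2}(\psi,\y)=\limsup_{q\to\infty}A_q$ and $S_Q\to\infty$. The set $A_q$ is open, has measure $4\psi(q)^2$, and is invariant under translation by $G_q$. Averaging over these translations gives, for every measurable $E\subseteq\T^2$,
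\begin{equation}\label{eq:average}
|A_q\cap E|=\int_{A_q}\frac{\#\big((\x+G_q)\cap E\big)}{q^2}\,d\x.
\end{equation}

For each divisor $e\geq2$ of $q$, let
$$D_{q,e}:=\Big\{\x\in\T^2:\Big\|\frac{kq}{e}\,\x\Big\|<\frac1{2e^2}\text{ for some integer }1\leq k<e\text{ coprime to }e\Big\},$$
and define the reduced set
$$B_q:=A_q\setminus\bigcup_{e\mid q,\ e\geq2}D_{q,e}.$$
A rational point $\p/q$ avoids every $D_{q,e}$ exactly when $\gcd(p_1,p_2,q)=1$, so our rule extends Gallagher's coprimality condition \cite{Gal65} to the whole torus. We first check that it does not remove too much.

\begin{lemma}\label{lem:size}
For every square $U$ and all sufficiently large $q$,
$$|B_q\cap U|\geq\tfrac13|A_q||U|.$$
\end{lemma}

\begin{proof}
Fix a coset $\Gamma$ of $G_q$, and let $q=de$ with $e\geq2$. We claim that $\Gamma\cap D_{q,e}$ lies in a single coset of $G_d$. Let $\x,\x'\in\Gamma\cap D_{q,e}$, with corresponding integers $k,k'$. Then $d(\x-\x')\in G_e$ and
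$$\|kk'd(\x-\x')\|\leq k'\|kd\x\|+k\|k'd\x'\|<\frac1e.$$
Nonzero elements of $G_e$ have norm at least $1/e$, so $kk'd(\x-\x')=\mathbf0$ in $\T^2$. As $kk'$ is coprime to $e$, this forces $d(\x-\x')=\mathbf0$, which is the claim.

Every coset of $G_n$ has $|U|n^2+O(n)$ points in $U$. Hence the number of points of $\Gamma\cap U$ lying in no $D_{q,e}$ is at least
$$|U|q^2-O(q)-\sum_{e=2}^q\Big(|U|\frac{q^2}{e^2}+O\Big(\frac qe\Big)\Big)\geq\Big(2-\frac{\pi^2}6\Big)|U|q^2-O(q\log q),$$
uniformly in $\Gamma$. Since $2-\frac{\pi^2}6>\frac13$, the lemma follows from \eqref{eq:average}.
\end{proof}

This local bound reduces the theorem to quasi-independence on average, by the usual Cauchy--Schwarz argument (compare \cite{BDV06, AR23}).

\begin{lemma}\label{lem:full}
If there is a constant $C$ such that
\begin{equation}\label{eq:qia}
\sum_{q,r=1}^Q|B_q\cap B_r|\leq CS_Q^2\quad\text{for all large }Q,
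\end{equation}
then $|\limsup_{q\to\infty}A_q|=1$.
\end{lemma}

\begin{proof}
We must show that the closed set $K=\T^2\setminus\bigcup_{q\geq N}A_q$ is null for each $N$. Let $U_j$ be the union of the dyadic squares of side $2^{-j}$ that meet $K$. The function $F=\sum_{q=N}^Q\mathbf1_{B_q}$ vanishes on $K$. For fixed $j$, Lemma \ref{lem:size} gives $|B_q\cap U_j|\geq\frac43\psi(q)^2|U_j|$ for all large $q$, so $\int_{U_j}F\geq|U_j|S_Q\geq|K|S_Q$ for all large $Q$. Therefore
$$|K|^2S_Q^2\leq\Big(\int_{U_j\setminus K}F\Big)^2\leq|U_j\setminus K|\int_{\T^2}F^2\leq C|U_j\setminus K|S_Q^2.$$
Thus $|K|^2\leq C|U_j\setminus K|$ for every $j$. Since $K$ is closed, the sets $U_j$ decrease to $K$, and so $|K|=0$.
\end{proof}

We turn to the overlaps. Given $q$ and $r$, we always write
$$e=\frac q{\gcd(q,r)},\qquad f=\frac r{\gcd(q,r)},$$
so that $r/q=f/e$ in lowest terms.

\begin{lemma}\label{lem:overlap}
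For all $q,r\in\N$,
$$|A_q\cap A_r|\leq4\psi(q)^2\Big(2\psi(r)+\frac1e\Big)^2.$$
\end{lemma}

\begin{proof}
Multiplication by $r$ maps each coset of $G_q$ onto a coset of $G_e$, with fibres of equal size. At most $(2e\psi(r)+1)^2$ of the $e^2$ image points lie within $\psi(r)$ of $\y$. Now apply \eqref{eq:average} with $E=A_r$.
\end{proof}

The term $1/e$ is harmful when $e$ is small, and the sets $B_q$ were designed to exclude that case.

\begin{lemma}\label{lem:key}
If $r<q$ and $B_q\cap B_r\neq\emptyset$, then $\psi(q)+\psi(r)>\frac1{2e^2}$.
\end{lemma}

\begin{proof}
The integer $k=e-f$ is coprime to $e$ and satisfies $1\leq k<e$ and $kq/e=q-r$. A point $\x\in B_q\cap B_r$ lies outside $D_{q,e}$, so
\[\frac1{2e^2}\leq\|(q-r)\x\|\leq\|q\x-\y\|+\|r\x-\y\|<\psi(q)+\psi(r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $r<q$ and $B_q\cap B_r\neq\emptyset$. Both $q$ and $r$ are at least $q/e$, so Lemma \ref{lem:key} and the decay hypothesis give $e^{-2}\ll(q/e)^{-\delta}$. That is, $e\gg q^\eta$ with $\eta=\delta/(\delta+2)$. Each divisor $e$ of $q$ arises from fewer than $e$ values of $r<q$. Hence, for $q\leq Q$, Lemma \ref{lem:overlap} yields
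$$\sum_{r<q}|B_q\cap B_r|\ll\psi(q)^2\Big(S_Q+\sum_{e\mid q,\ e\gg q^\eta}\frac1e\Big)\ll\psi(q)^2\Big(S_Q+\frac{\tau(q)}{q^\eta}\Big)\ll\psi(q)^2(S_Q+1).$$
Summing over $q\leq Q$ and adding the diagonal terms, which total at most $4S_Q$, we obtain \eqref{eq:qia}. Lemma \ref{lem:full} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:full}}

None of the four lemmas uses the decay of $\psi$. Without decay, Lemma \ref{lem:key} still says that an overlap with small $e$ requires a large value of $\psi$, and there are few such values. This scarcity is exploited in \cite{HR26, TZ26} through the bound of Dyer and Harman \cite{DH86} for GCD sums. We need only a crude substitute for that bound, which we obtain by a moment count in the spirit of \cite{LR17}.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Applying Lemma \ref{lem:overlap} to $(q,r)$ and to $(r,q)$ gives
$$|B_q\cap B_r|\ll\psi(q)^2\psi(r)^2+\min\Big\{\frac{\psi(q)}e,\frac{\psi(r)}f\Big\}^2\leq\psi(q)^2\psi(r)^2+\frac{\psi(q)\psi(r)}{ef}.$$
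The first terms sum to at most $S_Q^2$. To treat the second, let $H\in\{2,4,8,\dots\}$, and form a graph on $\{1,\dots,Q\}$ by joining $r<q$ when $B_q\cap B_r\neq\emptyset$ and $H/2<ef\leq H$. If $M$ is its adjacency matrix and $\lambda_H$ is the largest eigenvalue of $M$, then
$$\sum_{\text{edges }\{q,r\}}\frac{\psi(q)\psi(r)}{ef}\leq\frac1H\sum_{q,r=1}^QM_{qr}\psi(q)\psi(r)\leq\frac{\lambda_HS_Q}H.$$

Now $\lambda_H^{12}\leq\operatorname{tr}M^{12}$, which counts the closed walks $q_0,q_1,\dots,q_{12}=q_0$. For such a walk write $q_i/q_{i-1}=u_i/v_i$ in lowest terms, so that $u_iv_i\leq H$. The products $u_1\cdots u_{12}$ and $v_1\cdots v_{12}$ equal the same integer $n$, and $n\leq H^6$. The number of possible sequences of ratios is therefore at most
$$\sum_{n\leq H^6}\tau(n)^{24}\ll H^7.$$
The walk is determined by its ratios and either one of $q_0,q_1$. By Lemma \ref{lem:key}, $\psi$ exceeds $1/(4H^2)$ at $q_0$ or at $q_1$, and at most $16H^4S_Q$ vertices have this property. It follows that $\lambda_H^{12}\ll H^{11}S_Q$. Summing over the powers of two $H$, we conclude that
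$$\sum_{q,r=1}^Q|B_q\cap B_r|\ll S_Q+S_Q^2+S_Q^{13/12}\sum_HH^{-1/12}\ll S_Q^2$$
for large $Q$, and Lemma \ref{lem:full} applies.
\end{proof}

\end{document}
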